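\documentclass[10pt,preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\ath}{artanh}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The $L_p$ uncertainty principle on the hypercube and the complexity of sparse Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polyanskiy and Samorodnitsky showed that a polynomial of degree $\delta n$ on the $n$-dimensional hypercube needs about $e^{nR_{LP1}(\delta)}$ points to carry its $L_2$ norm, where $R_{LP1}$ is the first linear programming bound of coding theory. They conjectured an $L_1$ counterpart. We solve the problem for every $p\ge1$. The threshold for $L_p$ is $e^{nR_{LP1}(p\delta/2)}$, and for every smaller size we find the largest possible share of the $L_p$ mass, up to a factor polynomial in $n$. Hamming spheres are extremal, and the bounds hold for polynomials with values in any normed space. The main tool is a weighted inequality in which the weight of a coordinate may depend on the preceding coordinates. It also gives the optimal exponent in the comparison of $L_p$ and $L_q$ norms at every degree below $n/p$. As an application, we show that the largest approximate degree of a Boolean function with at most $e^{nh(\sigma)}$ ones is $(2\sqrt{\sigma(1-\sigma)}+o(1))n$. A matching algorithm shows that the worst-case quantum query complexity of identifying an element of a set of this size is half of that.
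\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definitions, background}

Expectations without a subscript refer to the uniform measure on $\cube$. Every function on the cube has an expansion $f(x)=\sum_{T}\hat f(T)\prod_{i\in T}x_i$, and its degree is the largest $|T|$ with $\hat f(T)\ne0$. Unless stated otherwise, $f$ is nonzero and takes values in a complex normed space with norm $|\cdot|$. This covers real normed spaces, which embed isometrically in complex ones. We write $\|f\|_p=(\EE|f|^p)^{1/p}$ and
$$\nu_{f,p}(x)=\frac{|f(x)|^p}{\sum_y|f(y)|^p}\,.$$
Thus $\nu_{f,p}(S)$ is the share of the $L_p$ mass of $f$ carried by the set $S$.

Shannon entropy $H(\cdot)$, divergence $D(\cdot\|\cdot)$ and binary entropy $h(\cdot)$ are measured in nats. For $|u|\le1$ put $J(u)=\ln2-h(\frac{1-u}2)$, so that $J'=\ath$. Let $\bar x=\frac1n\sum_ix_i$. The Hamming sphere $\Omega_t$ consists of the points with exactly $t$ coordinates equal to $-1$, and the ball $B_t$ of those with at most $t$. We use the standard estimates $|B_{\sigma n}|\le e^{nh(\sigma)}$ for $\sigma\le1/2$, and
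\begin{equation}\label{eq:binom}
\frac{e^{-nJ(u)}}{n+1}\le\PP[\bar x=u]\le e^{-nJ(u)}\,,\qquad u=1-\frac{2t}n\,.
\end{equation}

The first linear programming bound~\cite{MRRW} is the function
$$R_{LP1}(\delta)=h\Big(\tfrac12-\sqrt{\delta(1-\delta)}\Big)\,,\qquad 0\le\delta\le\tfrac12\,.$$
The uncertainty principle of Polyanskiy and Samorodnitsky~\cite{PS} concerns scalar $f$ of degree at most $\delta n$. It says that $\nu_{f,2}(S)$ is exponentially small whenever $|S|\le e^{nE}$ with $E<R_{LP1}(\delta)$, and that this threshold is optimal.

Our results are expressed through one function. For $0<\theta<1$ let $b=b(\theta)=\sqrt{\theta(2-\theta)}$, and define
\begin{equation}\label{eq:I}
I_\theta(v)=\int_b^v\ath\frac{\sqrt{u^2-b^2}}{1-\theta}\,du\quad(b\le v\le1)\,,\qquad I_\theta(v)=0\quad(0\le v\le b)\,.
\end{equation}
We also put $V_\theta(u)=J(u)-I_\theta(|u|)$ for $|u|\le1$. For $0\le\sigma\le1/2$,
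\begin{equation}\label{eq:thr}
I_\theta(1-2\sigma)>0\iff(1-2\sigma)^2+(1-\theta)^2>1\iff h(\sigma)<R_{LP1}(\theta/2)\,.
\end{equation}

\subsection{Motivation and Organization}

We address three questions.
\begin{itemize}
\item It was conjectured in~\cite[Section 4.3]{PS} that real polynomials of degree at most $\delta n$ satisfy
\begin{equation}\label{eq:conj}
\|f\|_\infty\le e^{nh(\delta/2)+o(n)}\|f\|_1\,.
\end{equation}
This was proposed as an $L_1$ uncertainty principle, since it makes $\nu_{f,1}(S)$ small for sets of rate below $\ln2-h(\delta/2)$. \textit{What is the true threshold in $L_1$, or in $L_p$, and how much mass can a smaller set carry?}

\item Kirshner and Samorodnitsky~\cite{KS} found the best exponent in the comparison of $\|f\|_q$ with $\|f\|_2$, for $q>2$ and degree proportional to $n$. \textit{What is the best exponent when $\|f\|_2$ is replaced by $\|f\|_p$?}

\item For Boolean functions with a given number of ones, the worst-case quantum query complexity is known up to a constant factor~\cite{AIN,Kot}. When that number is $e^{nh(\sigma)}$, this says only that the complexity is $\Theta(n)$. \textit{What is the constant, and how well can such functions be approximated by polynomials of a given degree?}
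\end{itemize}

The answer to the first question is our main result, Theorem~\ref{th:up}. If $p\ge1$ and $f$ has degree at most $d$, where $0<d<n/p$, then
$$|S|\le e^{nh(\sigma)}\quad\Longrightarrow\quad\nu_{f,p}(S)\le e^{-nI_{pd/n}(1-2\sigma)}\,,$$
and Hamming spheres attain this up to a polynomial factor. So a polynomial of degree $d$ concentrates in $L_p$ as a polynomial of degree $pd/2$ does in $L_2$.

Section~\ref{sec:w} contains the weighted inequality on which the upper bounds rest. In Section~\ref{sec:ent} we turn it into an entropy inequality, construct extremal polynomials, and answer the second question. Section~\ref{sec:up} is devoted to the uncertainty principle, and Section~\ref{sec:app} to the third question.

\section{An inequality with predictable weights}\label{sec:w}

\begin{definition}
A sequence of functions $a_1,\dots,a_n$ on $\cube$ is \emph{predictable} if $a_i(x)$ depends only on $x_1,\dots,x_{i-1}$.
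\end{definition}

\begin{theorem}\label{th:w}
Let $p\ge1$ and $0<r<1$, and let $a_1,\dots,a_n$ be predictable with values in $[-r,r]$. Every $f$ of degree at most $d$ satisfies
\begin{equation}\label{eq:w}
\EE\left[|f(x)|^p\prod_{i=1}^n\frac{r+a_ix_i}{1+ra_ix_i}\right]\le r^{\,n-pd}\,\EE|f|^p\,.
\end{equation}
\end{theorem}

The following earlier work is closest to this inequality and its proof.
\begin{itemize}
\item For scalar $f$ and $p=2$, the degree is a spectral condition. It can be combined with hypercontractivity and log-Sobolev inequalities~\cite{Bon,Gro}, or with their non-linear refinements~\cite{Sam,PS}.
\item For other $p$, Eskenazis and Ivanisvili~\cite{EI} compare moments using the noise operator with a complex parameter and a conformal map. We also encode the degree in an analytic function of one variable. Our operator, however, changes with the point at which it is evaluated.
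\item Describing a distribution by its predictable drift is a familiar route to entropy inequalities; see~\cite{Leh} for the Gaussian case.
\item Compensating a weight on the circle by a zero-free analytic function of the same modulus is Szeg\H o's device~\cite[Chapter X]{Sze}.
\end{itemize}

For $|a|<1$, $y=\pm1$ and complex $w$, put
$$u_a(w)=\frac a{1+a^2}\Big(w+\frac1w\Big)\,,\qquad G_a(w,y)=\frac{(1+ayw)^2}{1+a^2}\,.$$
We will use repeatedly the factorization
\begin{equation}\label{eq:fact}
1+y\,u_a(w)=\frac{(1+ayw)(1+ay/w)}{1+a^2}\,.
\end{equation}
The map $a\mapsto u_a(r)$ is an increasing bijection from $[-r,r]$ to $[-1,1]$. Set $m_i=u_{a_i}(r)$ and $\mu(x)=\prod_i\frac{1+m_ix_i}2$. By~\eqref{eq:fact}, inequality~\eqref{eq:w} is the same as
\begin{equation}\label{eq:w2}
\sum_x\mu(x)\,\frac{|f(x)|^p}{\prod_iG_{a_i}(r,x_i)}\le r^{-pd}\,\EE|f|^p\,.
\end{equation}
Every probability distribution $\mu$ on the cube arises in this way. Take $m_i=\EE_\mu[x_i\mid x_1,\dots,x_{i-1}]$, with $m_i=0$ after a prefix of probability zero.

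\begin{proof}[Proof of Theorem~\ref{th:w}]
We may assume that $d=\deg f$ and, by continuity, that $|a_i|<r$. We will express $f(x)$ through an analytic function that has a zero of high order at the origin and is controlled on the unit circle by an average of $|f|$.

\emph{One coordinate.} Fix $a$ with $|a|<r$. Let $m=u_a(r)\in(-1,1)$, and choose $s=\pm1$ with $sa\ge0$. For $w\ne0$ define a $2\times2$ matrix $K_a(w;x,y)$ by
\begin{align*}
K_a(w;s,s)&=\frac{1+su_a(w)}{1+sm}\,,&K_a(w;s,-s)&=1-K_a(w;s,s)\,,\\
K_a(w;-s,s)&=0\,,&K_a(w;-s,-s)&=1\,.
\end{align*}
Its rows sum to one, it is the identity at $w=r$, and the entries of $wK_a(w)$ are polynomials in $w$. If $|w|=1$, then $u_a(w)$ is real and $|u_a(w)|\le\frac{2|a|}{1+a^2}\le sm$. So on the unit circle $K_a(w)$ is a stochastic matrix, and
\begin{equation}\label{eq:circle}
\sum_{x=\pm1}\frac{1+mx}2\,K_a(w;x,y)=\frac{1+yu_a(w)}2=\frac{|G_a(w,y)|}2\,,\qquad|w|=1\,.
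\end{equation}
The function $G_a(\cdot,y)$ has no zero in the closed unit disc. Taking the branch of the power that is positive at $w=0$, we obtain functions
$$M_a(w;x,y)=w\,K_a(w;x,y)\,G_a(w,y)^{-1/p}$$
that are analytic near the closed disc. Since $G_a(0,y)$ does not depend on $y$ and $\sum_ywK_a(w;x,y)=w$, we have
\begin{equation}\label{eq:zero}
\sum_{y=\pm1}M_a(0;x,y)=0\,.
\end{equation}

\emph{All coordinates.} Fix $x\in\cube$, write $a_i=a_i(x)$, and let
$$F_x(w)=\sum_{y\in\cube}f(y)\prod_{i=1}^nM_{a_i}(w;x_i,y_i)\,.$$
Insert the Fourier expansion of $f$. The term indexed by $T$ is a product over the coordinates, and by~\eqref{eq:zero} each coordinate outside $T$ contributes a factor that vanishes at $w=0$. Hence $F_x(w)/w^{n-d}$ is analytic near the closed disc. At $w=r$ it equals $r^df(x)\prod_iG_{a_i}(r,x_i)^{-1/p}$. Poisson's formula and the convexity of $|\cdot|^p$ give
\begin{equation}\label{eq:poisson}
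r^{pd}\,\frac{|f(x)|^p}{\prod_iG_{a_i}(r,x_i)}\le\int_{|w|=1}|F_x(w)|^p\,d\omega_r(w)\,,
\end{equation}
where $\omega_r$ is the harmonic measure seen from $r$. This probability measure does not depend on $x$.

For $|w|=1$, the product $\prod_iK_{a_i}(w;x_i,y_i)$ is a probability distribution in $y$. By the triangle inequality and Jensen's inequality,
$$|F_x(w)|^p\le\sum_y|f(y)|^p\prod_{i=1}^n\frac{K_{a_i}(w;x_i,y_i)}{|G_{a_i}(w,y_i)|}\,.$$
Multiply by $\mu(x)$ and, for fixed $y$, sum over $x_n,x_{n-1},\dots,x_1$ in this order. By predictability, when we reach $x_i$ it occurs only in the $i$-th factor, and $a_i$ does not depend on it. By~\eqref{eq:circle} that factor sums to $1/2$. Therefore
$$\sum_x\mu(x)|F_x(w)|^p\le\EE|f|^p\,,\qquad|w|=1\,.$$
Together with~\eqref{eq:poisson} this proves~\eqref{eq:w2}.
\end{proof}

\section{Entropy and moments of polynomials on the hypercube}\label{sec:ent}

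Throughout this section $p\ge1$, $0<pd<n$ and $\theta=pd/n$. The first theorem says that a distribution of low entropy is far from $\nu_{f,p}$. The second provides the matching examples.

\begin{theorem}[Entropy inequality]\label{th:ent}
Let $f$ have degree at most the real number $d$. Let $\mu$ be a probability distribution on $\cube$, and define $v\in[0,1]$ by $n\ln2-H(\mu)=nJ(v)$. Then
\begin{equation}\label{eq:ent}
D(\mu\|\nu_{f,p})\ge nI_\theta(v)\,,\qquad\text{that is,}\qquad\EE_\mu\ln|f|^p\le\ln\EE|f|^p+nV_\theta(v)\,.
\end{equation}
\end{theorem}

\begin{remark}
The choice $\mu=\nu_{f,p}$ forces $v\le b$. Equivalently,
$$\Ent(|f|^p)\le n\big(\ln2-R_{LP1}(\theta/2)\big)\,\EE|f|^p\,,$$
where $\Ent(g)=\EE[g\ln(g/\EE g)]$. For scalar $f$ and $p=2$, this is what the non-linear log-Sobolev inequality of~\cite{Sam} gives for a polynomial of degree $d$.
\end{remark}

\begin{theorem}[Extremal polynomials]\label{th:ext}
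If $d$ is an integer, there is a real univariate polynomial $P$ of degree $d$ such that
\begin{equation}\label{eq:P}
|P(u)|\le2en\,e^{nV_\theta(u)/p}\quad(|u|\le1)\,,\qquad P(u)\ge e^{nV_\theta(u)/p}\quad(b\le u\le1)\,.
\end{equation}
The function $f_*(x)=P(\bar x)$ has degree at most $d$, and whenever $1-2t/n\ge b$,
\begin{equation}\label{eq:fstar}
\EE|f_*|^p\le(n+1)(2en)^p\,,\qquad\EE\big[|f_*|^p1_{\Omega_t}\big]\ge\frac{e^{-nI_\theta(1-2t/n)}}{n+1}\,.
\end{equation}
\end{theorem}

Both proofs use a parametrization of $V_\theta$. Let $\kappa=\sqrt{\theta/(2-\theta)}$, so that
$$\theta=\frac{2\kappa^2}{1+\kappa^2}\,,\qquad b=\frac{2\kappa}{1+\kappa^2}\,,\qquad u_\kappa(w)=\frac b2\Big(w+\frac1w\Big)\,.$$
As $r$ decreases from $1$ to $\kappa$, the value $u_\kappa(r)$ increases from $b$ to $1$. Put
$$\Psi(m,a,r)=\sum_{y=\pm1}\frac{1+my}2\ln G_a(r,y)\,.$$
Let $\psi_r(m)=\Psi(m,a,r)$, where $a\in[-r,r]$ solves $u_a(r)=m$. The function $\psi_r$ is even and continuous on $[-1,1]$.

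\begin{lemma}\label{lem:par}
\begin{enumerate}
\item[(a)] For $0<r<1$ and $0\le m\le1$, $\psi_r(m)$ is a concave function of $J(m)$. It vanishes at $0$, where its slope is $2r^2/(1+r^2)$.
\item[(b)] If $v=u_\kappa(r)$ with $\kappa\le r<1$, then
$$V_\theta(v)=\theta\ln\frac1r+\psi_r(v)\,,\qquad V_\theta'(v)=2\ath(\kappa r)\,.$$
In particular, $V_\theta$ is increasing on $[0,1]$ and $V_\theta(1)=h(\theta/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point with $m=u_a(r)$ and $|a|<r$, the factorization~\eqref{eq:fact} gives
$$\partial_m\Psi=2\ath(ar)\,,\qquad\partial_a\Psi=0\,,\qquad\partial_r\Psi=\frac{2a^2}{r(1+a^2)}\,,$$
and also $J'(m)=\ath(a/r)+\ath(ar)$.

(a) It follows that
$$\frac{\psi_r'(m)}{J'(m)}=2\left(1+\frac{\ath(a/r)}{\ath(ar)}\right)^{-1}.$$
For $t<0$ the function $\ln\ath(e^t)$ is convex, being the logarithm of a positive combination of exponentials. Hence $\ath(a/r)/\ath(ar)$ increases with $a\in(0,r)$, which gives concavity. This ratio tends to $r^{-2}$ as $a\to0$, which gives the slope.

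(b) Along the curve $v=u_\kappa(r)$, consider $\theta\ln\frac1r+\Psi(v,\kappa,r)$. At $r=1$ it equals $J(b)=V_\theta(b)$. Its partial derivative in $r$ vanishes, so its derivative in $v$ along the curve is $2\ath(\kappa r)$. On the other hand,
$$I_\theta'(v)=\ath\frac{\kappa/r-\kappa r}{1-\kappa^2}=\ath(\kappa/r)-\ath(\kappa r)\,,$$
so $V_\theta'(v)=J'(v)-I'_\theta(v)=2\ath(\kappa r)$ as well. The case $r=\kappa$ follows by continuity. It gives $V_\theta(1)=\theta\ln\frac1\kappa+\ln(1+\kappa^2)=h(\theta/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ent}]
For $v\le b$ the claim is the non-negativity of divergence. Let $v>b$, and let $m_i$ be the conditional means of $\mu$. The chain rule for entropy reads $\sum_i\EE_\mu J(m_i)=nJ(v)$. For any $0<r<1$, take logarithms in~\eqref{eq:w2} and apply Jensen's inequality:
\begin{align}
\EE_\mu\ln|f|^p&\le\ln\EE|f|^p+pd\ln\frac1r+\sum_i\EE_\mu\psi_r(m_i)\notag\\
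&\le\ln\EE|f|^p+pd\ln\frac1r+n\psi_r(v)\,.\label{eq:anyr}
\end{align}
The second step uses Lemma~\ref{lem:par}(a). Now choose $r$ with $u_\kappa(r)=v$ and apply Lemma~\ref{lem:par}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
We write $V_\theta$ as a logarithmic potential and then discretize the measure. This is a standard method of weighted approximation~\cite{ST}. Up to scaling, the measure is the zero distribution of Krawtchouk polynomials~\cite{DS}.

For $u\in\mathbb C\setminus[-b,b]$, let $w$ be the solution of $u_\kappa(w)=u$ in the unit disc, and put
$$g(u)=\ln\frac{1+\kappa w}{1-\kappa w}\,.$$
This function is analytic and bounded, and $g(u)=\theta/u+O(|u|^{-2})$ at infinity. As $u$ approaches a point of $(-b,b)$ from above, $w$ approaches the lower half of the unit circle. There
$$\frac{1+\kappa w}{1-\kappa w}=\frac{1-\kappa^2+2i\kappa\operatorname{Im}w}{|1-\kappa w|^2}$$
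has argument in $(-\pi/2,0)$. The limits of $g$ from below are the complex conjugates. Cauchy's formula therefore gives
$$g(u)=\int_{-b}^b\frac{\lambda(t)}{u-t}\,dt\,,\qquad\lambda(t)=-\frac1\pi\operatorname{Im}g(t+i0)\in\Big(0,\frac12\Big)\,,\qquad\int_{-b}^b\lambda=\theta\,.$$
The potential $U(u)=\int\ln|u-t|\,\lambda(t)\,dt$ is continuous, and its derivative along horizontal lines is $\operatorname{Re}g$. Since $g$ is bounded, $U$ is Lipschitz on the real line, with $U'(u)=\operatorname{Re}g(u+i0)$. For $|u|<b$ this equals $\frac12\ln\frac{1+u}{1-u}=J'(u)$, by~\eqref{eq:circle}. For $b<|u|<1$ it equals $V_\theta'(u)$, by Lemma~\ref{lem:par}(b) and symmetry. Thus $U-V_\theta$ is constant on $[-1,1]$.

The measure $\frac np\lambda(t)\,dt$ has total mass $d$ and density at most $n/2$. Choose $-b=t_0<\dots<t_d=b$ so that each interval $[t_{j-1},t_j]$ has mass one. Put
$$Q(u)=\prod_{j=0}^{d-1}(u-t_j)\,,\qquad\ell_j=\frac np\int_{t_{j-1}}^{t_j}\ln|u-t|\,\lambda(t)\,dt\,,$$
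so that $\sum_j\ell_j=\frac npU(u)$. If $u\ge b$, then $\ln(u-t_{j-1})\ge\ell_j$ for every $j$, and hence $\ln Q(u)\ge\frac npU(u)$.

For the upper bound let $|u|\le1$. We have $\ln|u-t_j|\le\ell_j$ if $j\ge1$ and $t_j\le u$, and $\ln|u-t_j|\le\ell_{j+1}$ if $t_j>u$. For $u<t_0$ this gives $\ln|Q(u)|\le\frac npU(u)$. Otherwise these bounds cover all roots except $t_0$, which contributes at most $\ln2$, and they use each $\ell_j$ once, with a single exception. By the bound on the density, the omitted term is at least
$$\frac n2\int_{-1/n}^{1/n}\ln|s|\,ds=-\ln(en)\,.$$
So $\ln|Q(u)|\le\frac npU(u)+\ln(2en)$, and a constant multiple of $Q$ satisfies~\eqref{eq:P}. Finally,~\eqref{eq:fstar} follows from~\eqref{eq:P},~\eqref{eq:binom} and $V_\theta\le J$.
\end{proof}

We can now compare moments. We will need the following consequence of the subadditivity of $h$:
\begin{equation}\label{eq:round}
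0\le v\le u\le\min(1,v+2/n)\quad\Longrightarrow\quad n\big(J(u)-J(v)\big)\le nh(1/n)\le\ln(en)\,.
\end{equation}

\begin{theorem}[Moment comparison]\label{th:mom}
Let $p<q\le\infty$. Every $f$ of degree at most $d$ satisfies
\begin{equation}\label{eq:mom}
\frac{\|f\|_q}{\|f\|_p}\le\exp\left(n\max_{b\le v\le1}\Big[\frac{V_\theta(v)}p-\frac{J(v)}q\Big]\right).
\end{equation}
For integer $d$, the function $f_*$ attains this bound up to a factor $2e^2n^2(n+1)^2$.
\end{theorem}

\begin{proof}
Take $\mu=\nu_{f,q}$, or the point mass at a maximum of $|f|$ if $q=\infty$. With $v$ as in Theorem~\ref{th:ent}, we have $\ln\|f\|_q=\EE_\mu\ln|f|-nJ(v)/q$. Now apply~\eqref{eq:ent}, noting that the bracket in~\eqref{eq:mom} increases on $[0,b]$.

For the converse, let $v$ be a maximizer and let $u$ be the least value of $\bar x$ with $u\ge v$. By~\eqref{eq:binom},~\eqref{eq:P} and~\eqref{eq:round},
$$\|f_*\|_q\ge P(u)\,\PP[\bar x=u]^{1/q}\ge\frac{e^{nV_\theta(v)/p-nJ(v)/q}}{en(n+1)}\,.$$
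On the other hand, $\|f_*\|_p\le2en(n+1)$ by~\eqref{eq:fstar}.
\end{proof}

\begin{corollary}\label{cor:conj}
Every $f$ of degree at most $d$ satisfies $\|f\|_\infty^p\le e^{nh(pd/2n)}\|f\|_p^p$. In particular, the conjecture~\eqref{eq:conj} holds, with no error term.
\end{corollary}

\begin{proof}
Take $q=\infty$ in~\eqref{eq:mom} and use Lemma~\ref{lem:par}(b).
\end{proof}

\begin{remark}
For scalar $f$ and $p=2$, Theorem~\ref{th:mom} is due to Kirshner and Samorodnitsky~\cite{KS}, in another parametrization. Our concern is degree proportional to $n$, but one can also discard the dependence on $n$. Taking $r^{-2}=2q/p-1$ in~\eqref{eq:anyr} and replacing $\psi_r$ by its tangent at $0$ gives $\|f\|_q\le(2q/p-1)^{d/2}\|f\|_p$. For $p=1$ and $q=2$, the base agrees with the lower bound $\sqrt3$ in~\cite{IX}.
\end{remark}

\section{Uncertainty principle in $L_p$}\label{sec:up}

\subsection{Background}

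For scalar $f$ and $p=2$, the largest value of $\nu_{f,2}(S)$ is the squared cosine of the angle between two subspaces: the functions supported on $S$, and the polynomials of degree at most $d$. The threshold at which this cosine becomes small was found in~\cite{PS}. The exponent below the threshold follows from~\cite{KS}, and the transition window was studied by Weinberger~\cite{Wei}.

If $p$ is an even integer and $f$ is scalar, one may apply these results to $f^{p/2}$, which has degree at most $pd/2$. For other $p$ the function $|f|^{p/2}$ is in general not of low degree, and its Dirichlet form is not the right quantity to estimate. If $S$ is a single point, averaging over permutations reduces the question to one variable. That suffices for Corollary~\ref{cor:conj}, but an arbitrary set has no symmetry to average over. In our proof the conditional means $m_i$ take the place of such a symmetry.

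\subsection{Sharp uncertainty principle}

\begin{theorem}\label{th:up}
Let $p\ge1$, $0<pd<n$, $\theta=pd/n$ and $0\le\sigma\le1/2$. Every $f$ of degree at most $d$ and every $S\subset\cube$ with $|S|\le e^{nh(\sigma)}$ satisfy
\begin{equation}\label{eq:up}
\nu_{f,p}(S)\le e^{-nI_\theta(1-2\sigma)}\,.
\end{equation}
Conversely, suppose that $d$ and $\sigma n$ are integers and that $1-2\sigma\ge b$. Then a real symmetric function $f$ of degree at most $d$ satisfies
\begin{equation}\label{eq:upconv}
\nu_{f,p}(\Omega_{\sigma n})\ge\frac{e^{-nI_\theta(1-2\sigma)}}{(n+1)^2(2en)^p}\,.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\nu_{f,p}(S)>0$. Let $\mu$ be $\nu_{f,p}$ conditioned on $S$. Then $D(\mu\|\nu_{f,p})=-\ln\nu_{f,p}(S)$. Also $H(\mu)\le nh(\sigma)$, so the parameter $v$ of Theorem~\ref{th:ent} is at least $1-2\sigma$. As $I_\theta$ is non-decreasing,~\eqref{eq:ent} gives~\eqref{eq:up}. For~\eqref{eq:upconv} take $f=f_*$ and use~\eqref{eq:fstar}.
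\end{proof}

On the other side of the threshold, a ball can carry almost all of the mass.

\begin{theorem}[Threshold form]\label{th:thr}
Fix $p\ge1$, $0<\delta\le1/p$ and $0<\sigma<1/2$. If
$$(1-2\sigma)^2+(1-p\delta)^2>1\,,$$
there is $\epsilon>0$ such that $\nu_{f,p}(S)\le e^{-\epsilon n}$ for all $n$, all $f$ of degree at most $\delta n$ and all $S$ with $|S|\le e^{nh(\sigma)}$. If
$$(1-2\sigma)^2+(1-p\delta)^2<1\,,$$
there is $\epsilon>0$ such that for all large $n$ some real $f$ of degree at most $\delta n$ has $\nu_{f,p}(B_{\sigma n})\ge1-e^{-\epsilon n}$.
\end{theorem}

\begin{proof}
The first part follows from~\eqref{eq:thr} and~\eqref{eq:up}. For the second, choose $\delta'\in(0,\delta)$ with $b(p\delta')>1-2\sigma$. Put
$$d'=\lfloor\delta'n\rfloor\,,\qquad\theta'=pd'/n\,,\qquad b'=b(\theta')\,,\qquad\ell=\lfloor\delta n\rfloor-d'\,.$$
Let $f_*$ be the function of Theorem~\ref{th:ext} for degree $d'$, and let $f=(2+\bar x)^\ell f_*$. Outside $B_{\sigma n}$ we have $1\le2+\bar x\le3-2\sigma$. Let $u$ be the least value of $\bar x$ with $u\ge b'$. Since $V_{\theta'}$ is increasing,~\eqref{eq:round} gives $nI_{\theta'}(u)\le\ln(en)$. Comparing the mass outside the ball with the mass of the sphere $\{\bar x=u\}$, we get from~\eqref{eq:fstar}
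$$1-\nu_{f,p}(B_{\sigma n})\le en(n+1)^2(2en)^p\Big(\frac{3-2\sigma}{2+b'}\Big)^{p\ell}.$$
This is exponentially small, because $b'\to b(p\delta')>1-2\sigma$ and $\ell$ grows linearly in $n$.
\end{proof}

\subsection{Discussion}

By~\eqref{eq:thr}, the critical rate in $L_p$ is $R_{LP1}(p\delta/2)$. For $p=1$ it exceeds the rate $\ln2-h(\delta/2)$ implied by~\eqref{eq:conj}. The two differ exactly as the first linear programming bound and the Gilbert--Varshamov bound differ at relative distance $\delta/2$. Note also that the $L_2$ principle is void for $\delta\ge1/2$, whereas the $L_1$ principle has content for all $\delta<1$. Section~\ref{sec:app} uses this whole range.

The condition $p\ge1$ cannot be relaxed. For $p<1$, inequality~\eqref{eq:up} with $d=n$ and $\sigma=0$ would say that no function is supported on a single point.

The case $p=1$ has a dual form, of the kind used in signal recovery~\cite{DoS}.

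\begin{corollary}\label{cor:dual}
Let $0<d<n$ and $|S|\le e^{nh(\sigma)}$, and suppose that $\eta=e^{-nI_{d/n}(1-2\sigma)}<1$. Every $g:S\to[-1,1]$ extends to a real function on $\cube$ that is orthogonal to all polynomials of degree at most $d$ and is bounded in absolute value by $\eta/(1-\eta)$ outside $S$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:up}, real polynomials $f$ of degree at most $d$ satisfy
$$\EE[|f|1_S]\le\frac\eta{1-\eta}\,\EE[|f|1_{S^c}]\,.$$
So $f1_{S^c}\mapsto-\EE[gf1_S]$ is a well-defined functional on a subspace of $L_1(S^c)$, of norm at most $\eta/(1-\eta)$. By the Hahn--Banach theorem it is represented by a function on $S^c$ with this uniform bound. That function is the required extension.
\end{proof}

Suppose that $\eta\le1/2$. Extending $g=-1$ and adding $1$ gives the density of a $d$-wise independent distribution that vanishes on $S$. Thus every set of rate below $R_{LP1}(\delta/2)$ is avoided by some $\delta n$-wise independent distribution. Tiet\"av\"ainen's covering radius bound~\cite{Tie} shows that a ball of any larger rate cannot be avoided.

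We leave two questions open: the correct threshold for $p<1$, and the best exponent for the mass outside $S$ when $S$ is above the threshold.

\section{Application: complexity of sparse Boolean functions}\label{sec:app}

The $\epsilon$-approximate degree of $g:\cube\to\{0,1\}$ is the least degree of a real polynomial $P$ with $\|P-g\|_\infty\le\epsilon$. A quantum query to $x$ is the unitary $\ket{i,j}\mapsto x_i\ket{i,j}$, where $0\le i\le n$, $x_0=1$, and $j$ labels a workspace. An algorithm alternates queries with unitaries that do not depend on $x$, and then measures. Its acceptance probability after $T$ queries is a polynomial of degree at most $2T$~\cite{BBC}. An algorithm \emph{identifies} a set $S$ with error $\epsilon$ if, for every input $x\in S$, it outputs $x$ with probability at least $1-\epsilon$.

The worst-case number of queries is known up to constant factors, both for functions with a given number of ones~\cite{AIN} and for identification~\cite{Kot}. For $S=\cube$, van Dam~\cite{vD} showed that $n/2+O(\sqrt n)$ queries suffice. We determine the constant at every rate.

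\begin{theorem}\label{th:app}
Fix $\sigma,\epsilon\in(0,1/2)$. Among Boolean functions with at most $e^{nh(\sigma)}$ ones, the largest $\epsilon$-approximate degree is
$$\big(2\sqrt{\sigma(1-\sigma)}+o(1)\big)\,n\,,$$
and the largest quantum query complexity with error $\epsilon$ is
$$\big(\sqrt{\sigma(1-\sigma)}+o(1)\big)\,n\,.$$
The second quantity is also the largest number of queries needed to identify a set of at most $e^{nh(\sigma)}$ points with error $\epsilon$, and the Hamming ball attains it.
\end{theorem}

The statements about polynomials follow from the $L_1$ uncertainty principle. The upper bound on queries needs a separate construction.

\subsection{Polynomials -- duality}

Let $\chi(x)=\prod_ix_i$. Multiplication by $\chi$ replaces each Fourier index $T$ by its complement. Hence $P$ has degree less than $k$ if and only if $\chi P$ is orthogonal to all polynomials of degree at most $n-k$.

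We first determine the best error at every degree above the threshold. For a function with a single one this is the well-studied problem of approximating AND~\cite{KLS,BCWZ,BMTW}.

\begin{theorem}\label{th:err}
Let $0\le\sigma<1/2$, let $k$ be an integer with $2\sqrt{\sigma(1-\sigma)}\,n<k<n$, and put $\eta=e^{-nI_{1-k/n}(1-2\sigma)}$. If $g:\cube\to[-1,1]$ is nonzero on at most $e^{nh(\sigma)}$ points, then some polynomial $P$ of degree less than $k$ agrees with $g$ on these points and satisfies
$$\|P-g\|_\infty\le\frac\eta{1-\eta}\,.$$
Conversely, if $\sigma n$ is an integer, every polynomial $P$ of degree less than $k$ satisfies
$$\|P-1_{\Omega_{\sigma n}}\|_\infty\ge\frac\eta{2en(n+1)^2}\,.$$
\end{theorem}

\begin{proof}
We have $\eta<1$ by~\eqref{eq:thr}. Apply Corollary~\ref{cor:dual} with $d=n-k$ to the restriction of $\chi g$ to its support, and multiply the extension by $\chi$. This gives $P$.

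For the converse, take $f$ from~\eqref{eq:upconv} with $p=1$ and $d=n-k$. The function $\chi f$ is constant on $\Omega=\Omega_{\sigma n}$ and orthogonal to $P$. Hence
\[
\EE[|f|1_\Omega]=\big|\EE[(1_\Omega-P)\chi f]\big|\le\|1_\Omega-P\|_\infty\,\EE|f|\,.\qedhere
\]
\end{proof}

This gives the upper bound on approximate degree in Theorem~\ref{th:app}. The next lemma gives the lower bounds.

\begin{lemma}\label{lem:low}
Fix $\sigma,\epsilon\in(0,1/2)$ and $0<\tau<2\sqrt{\sigma(1-\sigma)}$. For large $n$ there is a Boolean function $g$ supported on $B=B_{\sigma n}$ with the following property. No polynomial $P$ of degree less than $\tau n$ satisfies both $|P-g|\le\epsilon$ on $B$ and $|P|\le1$ outside $B$.
\end{lemma}

\begin{proof}
Theorem~\ref{th:thr}, with $p=1$ and $\delta=1-\tau$, gives a real $f$ of degree at most $\delta n$ with $\EE|f|=1$ and $\rho:=\EE[|f|1_{B^c}]\to0$. Let $g$ be the indicator of $B\cap\{\chi f>0\}$. Since $\EE[\chi f]=0$, we have $\EE[g\chi f]\ge\frac12-\rho$. A polynomial $P$ as in the statement is orthogonal to $\chi f$, so
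$$\tfrac12-\rho\le\EE[(g-P)\chi f]\le\epsilon+\rho\,.$$
This is false for large $n$.
\end{proof}

The lemma applies to any $\epsilon$-approximation of $g$, and to the acceptance probability of an algorithm that computes $g$. It also applies to the probability that an algorithm identifying $B$ outputs a point where $g=1$. All three lower bounds in Theorem~\ref{th:app} follow.

\subsection{Algorithms -- a tree of delay loops}

\begin{theorem}\label{th:alg}
Fix $\sigma,\epsilon\in(0,1/2)$. Every nonempty $S\subset\cube$ with $|S|\le e^{nh(\sigma)}$ can be identified with error $\epsilon$ using $\sqrt{\sigma(1-\sigma)}\,n+O_{\sigma,\epsilon}(\sqrt n)$ quantum queries.
\end{theorem}

This completes Theorem~\ref{th:app}. To compute a Boolean function $g$, run the algorithm for $S=g^{-1}(1)$ with error $\epsilon/2$. Accept if its output lies in $S$ and a quantum search with error $\epsilon/2$ finds no coordinate in which the output differs from the input. The search costs $O_\epsilon(\sqrt n)$ queries~\cite{BCWZ}.

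As in Section~\ref{sec:w}, we read the coordinates in order and adapt to their conditional distributions. Turning a weighted decision tree into a quantum algorithm is a known idea~\cite{Kot,BT}. Feeding the initial state into a fixed unitary over many rounds comes from Belovs and Yolcu~\cite{BY}; see also~\cite{BJY}. Here we need an implementation that loses no constant factor.

\begin{proof}
All implied constants depend only on $\sigma$.

\emph{Weights.} For $0\le q\le1/2$, the quantity $\sqrt{q(1-q)}$ is an increasing, strictly concave function of $h(q)$ that vanishes at $0$. Indeed, its slope is $\frac{\sinh t}{2t}$, where $1-2q=\tanh t$. The tangent at $q=\sigma$ therefore provides $\alpha,\beta>0$ with
\begin{equation}\label{eq:tan}
\sqrt{q(1-q)}\le\alpha+\beta h(q)\quad(0\le q\le1)\,,\qquad\alpha+\beta h(\sigma)=\sqrt{\sigma(1-\sigma)}\,.
\end{equation}
Let $s$ be a string of length less than $n$. Under the uniform distribution on $S$, let $\mu_\pm$ be the conditional probabilities of the symbol following the prefix $s$. If no point of $S$ begins with $s$, take $\mu_\pm=1/2$. Put $\Lambda_y=\alpha+\beta\ln(1/\mu_y)$.

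We claim that $\Lambda_+\Lambda_-\ge1/4$, and may assume both are finite. By~\eqref{eq:tan} and Gibbs' inequality, $\sqrt{q(1-q)}\le q\Lambda_++(1-q)\Lambda_-$ for every $q$. The choice $q=\Lambda_-/(\Lambda_++\Lambda_-)$ proves the claim.

For a symbol $y$ with $\mu_y\ge1/2$, set $c(s,y)=\Lambda_y$ and $c(s,-y)=1/(4\Lambda_y)$. Then $c(s,\pm)\le\Lambda_\pm$, and both weights are $O(1)$, because $\alpha\le\Lambda_y\le\alpha+\beta\ln2$. For $x\in S$ put $c_i=c(x_1\dots x_{i-1},x_i)$. The conditional probabilities along $x$ multiply to $1/|S|$, so
\begin{equation}\label{eq:delay}
\sum_{i=1}^nc_i\le\alpha n+\beta\ln|S|\le\sqrt{\sigma(1-\sigma)}\,n\,.
\end{equation}

\emph{The algorithm.} Fix an integer $W\ge1$ and let $T=\lceil\sqrt{\sigma(1-\sigma)}\,n\rceil+W$. We use the following orthonormal vectors:
\begin{itemize}
\item a node $\ket s$ for each string $s$ of length at most $n$;
\item a loop $\ket{s^\circ}$ for each string $s$ of length less than $n$;
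\item $\ket{\mathrm{in},t}$ for $0\le t<W$, and $\ket{\mathrm{out},s,t}$ for $s\in\cube$ and $0\le t<T$.
\end{itemize}
With a suitable labelling, one query multiplies each loop $\ket{s^\circ}$ by $x_{|s|+1}$ and fixes the other vectors.

Since $c(s,+)c(s,-)=1/4$, there is $\gamma=\gamma_s\in(-1,1)$ with $c(s,y)=\frac{1+\gamma y}{2(1-\gamma y)}$ for both values of $y$. Put $\xi=\sqrt{(1-\gamma^2)/2}$ and
$$U_s\ket s=\xi\ket{s^\circ}+\sum_{y=\pm1}\frac{1-\gamma y}2\ket{sy}\,,\qquad U_s\ket{s^\circ}=\gamma\ket{s^\circ}+\xi\sum_{y=\pm1}y\ket{sy}\,.$$
These two vectors are orthonormal. So $U_s$ extends to a unitary that acts only on the span of $\ket s,\ket{s^\circ},\ket{s+},\ket{s-}$.

Start from $W^{-1/2}\sum_{t<W}\ket{\mathrm{in},t}$. In round $t=0,\dots,T-1$ do the following.
\begin{enumerate}
\item If $t<W$, swap $\ket{\mathrm{in},t}$ with the root $\ket\emptyset$.
\item Apply all the $U_s$, in order of increasing length of $s$.
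\item Swap each leaf $\ket s$, $s\in\cube$, with $\ket{\mathrm{out},s,t}$.
\item Make one query.
\end{enumerate}
Finally measure. If the outcome is $\ket{\mathrm{out},s,t}$, output $s$; otherwise output anything.

\emph{Analysis.} By induction, all nodes have amplitude zero at the start of each round, and $\ket{s+}$ and $\ket{s-}$ still have amplitude zero when $U_s$ is applied. So only the two displayed values of $U_s$ are ever used.

Imagine that the rounds continue forever. Let $A_s(z)$ and $L_s(z)$ be the power series whose coefficients of $z^t$ are the amplitudes of $\ket s$ and $\ket{s^\circ}$ in round $t$, just before $U_s$ is applied (for a leaf, just before step 3). With $i=|s|+1$ we have
\begin{gather*}
A_\emptyset=W^{-1/2}\sum_{t<W}z^t\,,\qquad L_s=x_iz\,(\xi A_s+\gamma L_s)\,,\\
A_{sy}=\frac{1-\gamma y}2A_s+\xi yL_s\,.
\end{gather*}
Let $x\in S$, and take $s=x_1\dots x_{i-1}$ and $y=x_i$. Solving gives $A_{sy}=\phi_iA_s$, where
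$$\phi_i(z)=\frac{(1-\gamma x_i)(1+z)}{2(1-\gamma x_iz)}\,,\qquad\phi_i(e^{\mathrm i\omega})=\frac1{1-2\mathrm ic_i\tan(\omega/2)}\,.$$
Thus $A_x=A_\emptyset\prod_i\phi_i$. Each $\phi_i$ is analytic near the closed disc. For $|\omega|<\pi$ it satisfies $|\phi_i(e^{\mathrm i\omega})|\le1$ and $\phi_i(e^{\mathrm i\omega})=e^{\mathrm ic_i\omega}+O(\omega^2)$. With $N=\lceil\sum_ic_i\rceil$, telescoping gives
$$\Big|\prod_i\phi_i(e^{\mathrm i\omega})-e^{\mathrm iN\omega}\Big|\le\min\big(2,\,O(n\omega^2)+|\omega|\big)=O\big(\min(1,\sqrt n\,|\omega|)\big)\,.$$
Since $|A_\emptyset(e^{\mathrm i\omega})|^2\le\pi^2/(W\omega^2)$, we obtain
$$\int_{-\pi}^\pi\big|A_x(e^{\mathrm i\omega})-e^{\mathrm iN\omega}A_\emptyset(e^{\mathrm i\omega})\big|^2\,\frac{d\omega}{2\pi}=O\Big(\frac{\sqrt n}W\Big)\,.$$
The polynomial $z^NA_\emptyset$ has unit norm, and by~\eqref{eq:delay} its degree is less than $T$. By Parseval's identity, the first $T$ coefficients of $A_x$ have $\ell_2$ norm at least $1-O(n^{1/4}W^{-1/2})$. These coefficients are the final amplitudes of the vectors $\ket{\mathrm{out},x,t}$. Taking $W=\lceil C\sqrt n\rceil$ with $C=C(\sigma,\epsilon)$ large enough, the algorithm outputs $x$ with probability at least $1-\epsilon$.
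\end{proof}

\end{document}
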